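\documentclass[10pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\grad}{\nabla}
\newcommand{\lap}{\triangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\osc}{osc}

\title{On the differentiability of solutions to the critical fractional Hamilton-Jacobi equation: a two point proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Silvestre's theorem that Hamilton-Jacobi and Isaacs equations with diffusion of order one have $C^{1,\alpha}$ solutions. The underlying H\"older estimate, for bounded drifts and rough kernels, comes from one maximum principle argument with the explicit modulus of continuity $(r/(r+t))^\alpha$. It needs no estimate in measure, no weak Harnack inequality and no iteration over scales.
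\end{abstract}

\section{Introduction}

This paper is about the critical Hamilton-Jacobi equation
\begin{equation}\label{e:hj}
u_t+H(\grad u)+(-\lap)^{1/2}u=0
\end{equation}
and, more generally, the Isaacs equation
\begin{equation}\label{e:isaacs}
u_t=\I u:=\sup_i\inf_j\left(c^{ij}+b^{ij}\cdot\grad u+\int_{\R^n}\frac{u(x+z)-u(x)}{|z|^{n+1}}\,a^{ij}(z)\dd z\right).
\end{equation}
Here the index sets are arbitrary, $c^{ij}$ and $b^{ij}$ are constant, $|b^{ij}|\le A$, and the $a^{ij}$ are even measurable functions with $0<\lambda\le a^{ij}\le\Lambda$.

Droniou and Imbert \cite{DI} constructed Lipschitz viscosity solutions of \eqref{e:hj}. Silvestre \cite[Theorem 6.2]{S11} proved that bounded solutions of \eqref{e:isaacs} with Lipschitz initial data are $C^{1,\alpha}$ in space and time for $t>0$. We give a simpler proof of this theorem, under the same hypotheses.

As in \cite{S11}, we start from the fact that an increment $v=u(\cdot+h,\cdot)-u$ satisfies
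\begin{equation}\label{e:two}
v_t\le A|\grad v|+M^+v,\qquad (-v)_t\le A|\grad v|+M^+(-v),
\end{equation}
where $M^+$ is the nonlocal Pucci operator. The difficulty is to deduce from \eqref{e:two} that $v$ is H\"older continuous. The estimates of Caffarelli and Vasseur \cite{CV} and of Kiselev and Nazarov \cite{KN} do not apply, because they need a divergence free drift. The proof in \cite{S11} has three stages. A moving bump function, whose height solves an ODE, turns information in measure into a pointwise bound. A truncation with control of the tails turns that into a decay of the oscillation. An induction over scales concludes. Later proofs treat more general operators \cite{CLD,SS}. The shortest one we know is in \cite{S14} (see also \cite{KSS}), where a weak Harnack inequality is proved directly and then iterated.

We replace the three stages by a direct proof that
\[
|v(x,t)-v(y,t)|\le\omega(|x-y|,t):=\left(\frac{|x-y|}{|x-y|+t}\right)^\alpha\qquad\text{if }\osc v(\cdot,0)\le1.
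\]
Here is the idea. Suppose that the bound is about to fail at two points $x,y$ at distance $r$, so that $v(x)-v(y)=\omega(r)$. Then $v$ lies between two barriers,
\[
v(x)-\omega(|z-x|)\le v(z)\le v(y)+\omega(|z-y|).
\]
It touches the upper one at $x$ and the lower one at $y$. Every term of the equation, applied to the barriers, costs at most $C\alpha\,\omega(r)/r$. On the other hand, away from $x$ and $y$ the barriers are at least $\omega(r)$ apart, so $v(z)$ cannot be close to both. The nonlocal terms at $x$ and at $y$ both see the point $z$, and together they gain $c\lambda\,\omega(r)/r$. The cost carries a factor $\alpha$ and the gain does not. This is a contradiction for $\alpha=c(n)\lambda/(1+A+\Lambda)$.

Two point arguments have a long history. For viscosity solutions see Ishii and Lions \cite{IL} and, in the nonlocal case, Barles, Chasseigne and Imbert \cite{BCI}. For the critical quasi-geostrophic equation, Kiselev, Nazarov and Volberg \cite{KNV} introduced a conserved modulus of continuity, and Kiselev \cite{K} used moduli that depend on time. The use of a small H\"older exponent to defeat the drift in such an argument appears in work of Constantin, Tarfulea and Vicol \cite{CTV}, and of Constantin, Coti Zelati and Vicol \cite{CCV}. For the half Laplacian, our gain can be read from the dissipation estimate of \cite{KNV}. These arguments, like the coupling proof of Luo and Wang \cite{LW1}, use that the kernels at the two points are equal or close, whereas in \eqref{e:two} they are unrelated. Our way of combining them is an analytic form of the basic coupling of jump processes, which sends two particles to the same place (see \cite{LW2}). That a nonlocal equation controls the integral of the gap between a solution and one barrier is an idea from \cite{S06,S11,S14}. What is new, to our knowledge, is the observation that adding two such gaps proves the whole H\"older estimate for \eqref{e:two}. Like the theorem, our argument is set in the whole space. It does not give the local weak Harnack inequality of \cite{S14}.

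Sections \ref{s:prelim} and \ref{s:maximal} contain standard facts about viscosity solutions, two of which are proved in the appendix. The new argument is in section \ref{s:two-point}. The main theorem is deduced in section \ref{s:regularity}, and section \ref{s:rough} removes the Lipschitz assumption on the data. The proofs of the theorems use no result from the papers cited above.

\section{Preliminaries}\label{s:prelim}

A constant is \emph{universal} if it depends only on $n$, $A$, $\lambda$ and $\Lambda$. We write $[f]_\alpha$ for the H\"older seminorm in $\R^n$, and
\[
D_hu(x,t)=u(x+h,t)-u(x,t),\qquad \delta u(x,t;z)=u(x+z,t)+u(x-z,t)-2u(x,t).
\]
The number $c_0=\sup_i\inf_jc^{ij}$ is assumed finite, since otherwise \eqref{e:isaacs} has no solutions.

Let $u$ be continuous in $\R^n\times[0,T]$, with $|u|\le C(1+|x|^{1/2})$, and let $0<t\le T$. A function $\varphi$ that is $C^2$ near $(x,t)$ \emph{touches $u$ from above} at $(x,t)$ if the maximum of $u-\varphi$ over some cylinder $B_r(x)\times(t-r,t]$ is attained at $(x,t)$. We do not normalize the additive constant in $\varphi$.

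\begin{definition}\label{d:viscosity}
The function $u$ is a viscosity subsolution of \eqref{e:isaacs} if, whenever $\varphi$ touches it from above at $(x,t)$, the function $\delta u(x,t;z)/|z|^{n+1}$ is integrable in $z$ and
\begin{equation}\label{e:viscosity}
\varphi_t(x,t)\le\sup_i\inf_j\left(c^{ij}+b^{ij}\cdot\grad\varphi(x,t)+\frac12\int_{\R^n}\frac{\delta u(x,t;z)}{|z|^{n+1}}\,a^{ij}(z)\dd z\right).
\end{equation}
Supersolutions are defined symmetrically, and a solution is both.
\end{definition}

The definition in \cite{S11} asks instead for \eqref{e:viscosity} with $\delta\varphi$ in place of $\delta u$ for $|z|<\rho$, for every small $\rho$. It implies ours by a well known argument (compare \cite{BI,CS}). Since $\delta u\le\delta\varphi\le C|z|^2$ for small $z$, the positive part of $\delta u/|z|^{n+1}$ is integrable. The contribution of $\delta\varphi$ is $O(\rho)$. As $a^{ij}\ge\lambda$, the inequality then bounds $\int_{|z|\ge\rho}(\delta u)^-/|z|^{n+1}\dd z$ independently of $\rho$. This gives the integrability, and we may let $\rho\to0$, uniformly in $i$ and $j$.

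The next two propositions will convert regularity in space into regularity in time.

\begin{prop}[Interpolation]\label{p:interpolation}
Let $0<\alpha<1$ and let $f,g\in C^{1,\alpha}(\R^n)$ be bounded. If $w=f-g$ satisfies $[\grad w]_\alpha\le K$ and $[w]_\alpha\le K\rho$ for some $\rho>0$, then
\[
|\grad f-\grad g|+|\I f-\I g|\le CK\rho^\alpha\quad\text{in }\R^n,\qquad C=C(n,A,\Lambda,\alpha).
\]
\end{prop}

\begin{proof}
For a unit vector $e$ we have $\rho|\partial_ew(x)|\le|w(x+\rho e)-w(x)|+K\rho^{1+\alpha}\le2K\rho^{1+\alpha}$, so $|\grad w|\le2K\rho^\alpha$. Also $|\delta w(x;z)|\le2K|z|^\alpha\min(|z|,\rho)$. Therefore
\[
|\I f-\I g|\le A|\grad w|+\frac\Lambda2\int_{\R^n}\frac{|\delta w(x;z)|}{|z|^{n+1}}\dd z\le CK\rho^\alpha.\qedhere
\]
\end{proof}

\begin{prop}[Classical solutions]\label{p:classical}
Let $u$ be a bounded viscosity solution of \eqref{e:isaacs} and let $0<\tau<T$. Assume that $u(\cdot,t)\in C^1$ and $[\grad u(\cdot,t)]_\alpha\le K$ for all $t\in[\tau,T]$. Then $u$ is $C^1$ in $\R^n\times[\tau,T]$, and $u_t=\I u$ holds there pointwise.
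\end{prop}

The proof is in the appendix.

\section{The maximal operator}\label{s:maximal}

Let $F(\sigma)=\frac12\max(\lambda\sigma,\Lambda\sigma)$. This function is subadditive and positively homogeneous, and its slope is at least $\lambda/2$. We set
\[
M^+v(x,t)=\int_{\R^n}\frac{F(\delta v(x,t;z))}{|z|^{n+1}}\dd z,\qquad Pv=A|\grad v|+M^+v.
\]
The operator $P$ has the form \eqref{e:isaacs}: it is the supremum over all admissible $b$ and $a$, with $c=0$. For a subsolution of $v_t=Pv$, the inequality \eqref{e:viscosity} reads
\begin{equation}\label{e:sub}
\varphi_t\le A|\grad\varphi|+M^+v\qquad\text{at the point of contact.}
\end{equation}
Let $\cS$ be the class of bounded continuous functions $v$ in $\R^n\times[0,T]$ such that both $v$ and $-v$ are subsolutions of $v_t=Pv$. This is the meaning of \eqref{e:two}.

\begin{lemma}[Differences of solutions]\label{l:difference}
If $u$ and $\tilde u$ are bounded viscosity solutions of \eqref{e:isaacs}, then $u-\tilde u\in\cS$.
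\end{lemma}

For classical solutions one just subtracts the equations. The general case is a routine doubling of variables, written out in the appendix.

\begin{lemma}[Maximum principle]\label{l:max}
Let $\psi(x,t)=(1+|x|^2)^{1/4}+C_0t$, where $C_0>0$ is a large universal constant. If $v\in\cS$ and $\eta>0$, then $v-\eta\psi$ is a subsolution of $v_t=Pv$ and attains its maximum at $t=0$. In particular $|v|\le\norm{v(\cdot,0)}_{L^\infty}$.
\end{lemma}

\begin{proof}
Since $\grad\psi$ is bounded and $|\delta\psi|\le C\min(|z|^2,|z|^{1/2})$, we can choose $C_0$ so that $\psi_t\ge P\psi+1$. If $\varphi$ touches $p=v-\eta\psi$ from above, then $\varphi+\eta\psi$ touches $v$. By \eqref{e:sub} and subadditivity,
\[
\varphi_t\le A|\grad\varphi|+M^+p-\eta.
\]
The function $p$ has a maximum because it tends to $-\infty$ as $|x|\to\infty$. At a maximum with $t>0$ we would have $M^+p\le0$ and could take $\varphi$ constant, contradicting this inequality. The last assertion follows by letting $\eta\to0$, for $v$ and for $-v$.
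\end{proof}

\section{The two point lemma}\label{s:two-point}

For $0<\alpha\le1/2$ and $t\ge0$ we define
\[
\omega(r,t)=\left(\frac r{r+t}\right)^\alpha\quad(r>0),\qquad\omega(0,t)=0,\qquad W(x,t)=\omega(|x|,t).
\]
The function $\omega$ is lower semicontinuous. It is nondecreasing and concave in $r$, it equals $1$ when $t=0<r$, and
\begin{equation}\label{e:growth}
\omega(\theta r,t)\le\theta^\alpha\omega(r,t)\qquad\text{for }\theta\ge1.
\end{equation}
We first check that every term of the equation, applied to $W$, produces a factor $\alpha$.

\begin{lemma}[Cost of the barrier]\label{l:cost}
There is a constant $C_1=C(n)(1+A+\Lambda)$, independent of $\alpha$, such that
\[
2PW-W_t\le C_1\alpha\frac W{|x|}\qquad\text{for }x\ne0,\ t>0.
\]
\end{lemma}

\begin{proof}
Let $r=|x|$. Differentiating $\log\omega$ shows that $|\grad W|$ and $|W_t|$ are at most $\alpha W/r$. Given $z$, let $\theta=(1+|z|^2/r^2)^{1/2}$. By the parallelogram law, $|x+z|+|x-z|\le2\theta r$. We use, in this order, that $\omega$ is concave and nondecreasing, \eqref{e:growth}, and the convexity of $\alpha\mapsto\theta^\alpha$:
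\[
\delta W(x,t;z)\le2\omega(\theta r,t)-2\omega(r,t)\le2W\,(\theta^\alpha-1)\le4\alpha W\,(\theta^{1/2}-1).
\]
After rescaling $z$ by $r$, this gives
\[
M^+W\le2\Lambda\alpha\,\frac Wr\int_{\R^n}\frac{(1+|z|^2)^{1/4}-1}{|z|^{n+1}}\dd z,
\]
and the integral is finite.
\end{proof}

For the rest of the paper we fix the universal exponent
\begin{equation}\label{e:alpha}
\alpha=\min\left(\frac12,\frac{c_n\lambda}{2C_1}\right),\qquad\text{where }c_n=\int_{|z|\ge2}\frac{\mathrm dz}{(2|z|)^{n+1}}.
\end{equation}

\begin{lemma}[Two point estimate]\label{l:two-point}
Every $v\in\cS$ satisfies
\[
|v(x,t)-v(y,t)|\le\omega(|x-y|,t)\,\osc v(\cdot,0)\qquad\text{for }x,y\in\R^n,\ 0\le t\le T.
\]
\end{lemma}

\begin{proof}
By homogeneity, it is enough to assume $\osc v(\cdot,0)\le1$ and to prove $v(x,t)-v(y,t)\le W(x-y,t)$. Suppose that this fails somewhere.

\medskip\noindent\emph{The two points.}
Let $p=v-\eta\psi$ and $q=-v-\eta\psi$, which are subsolutions by Lemma \ref{l:max}. We fix $\eta>0$ so small that $p(x,t)+q(y,t)-W(x-y,t)$ takes a value $m>0$. For $\eps>0$, the function
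\[
\Phi(x,t,y,s)=p(x,t)+q(y,s)-W(x-y,t)-\frac{(t-s)^2}\eps
\]
is upper semicontinuous in $(\R^n\times[0,T])^2$ and tends to $-\infty$ as $|x|+|y|\to\infty$. From now on $(x,t,y,s)$ is a maximum point, so $\Phi(x,t,y,s)\ge m$. We claim that for small $\eps$,
\begin{equation}\label{e:position}
x\ne y,\qquad t,s>0,\qquad p(z,t)+q(z,s)\le0\quad\text{for all }z\in\R^n.
\end{equation}
Indeed, as $\eps\to0$ the points $x,y$ stay bounded and $t-s\to0$. Any limit point satisfies $v(\bar x,\bar t)-v(\bar y,\bar t)>W(\bar x-\bar y,\bar t)$, which excludes both $\bar x=\bar y$ and $\bar t=0$. Moreover
\[
p(z,t)+q(z,s)\le v(z,t)-v(z,s)-2\eta(1+|z|^2)^{1/4}.
\]
The right hand side is negative outside a fixed ball because $v$ is bounded, and inside that ball, for small $\eps$, by uniform continuity. We fix an $\eps$ for which \eqref{e:position} holds, and write $r=|x-y|$ and $\omega_0=\omega(r,t)>0$.

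\medskip\noindent\emph{The equation bounds the gaps from above.}
The gaps between $p$, $q$ and their barriers are
\[
f(z)=\Phi(x,t,y,s)-\Phi(z,t,y,s),\qquad g(z)=\Phi(x,t,y,s)-\Phi(x,t,z,s).
\]
They are nonnegative, and $f(x)=g(y)=0$. Up to a constant, $p(z,t)$ equals $W(z-y,t)-f(z)$, so
\[
\delta p(x,t;h)=\delta W(x-y,t;h)-f(x+h)-f(x-h).
\]
The function $(z,\tau)\mapsto W(z-y,\tau)+(\tau-s)^2/\eps$ touches $p$ from above at $(x,t)$. Since the slope of $F$ is at least $\lambda/2$, the inequality \eqref{e:sub} gives
\[
W_t(x-y,t)+\frac{2(t-s)}\eps\le PW(x-y,t)-\lambda\int_{\R^n}\frac{f(z)}{|z-x|^{n+1}}\dd z.
\]
In the same way, $(z,\tau)\mapsto W(x-z,t)+(t-\tau)^2/\eps$ touches $q$ from above at $(y,s)$, and
\[
-\frac{2(t-s)}\eps\le PW(x-y,t)-\lambda\int_{\R^n}\frac{g(z)}{|z-y|^{n+1}}\dd z.
\]
We add the two inequalities and apply Lemma \ref{l:cost}:
\begin{equation}\label{e:upper}
\lambda\int_{\R^n}\left(\frac{f(z)}{|z-x|^{n+1}}+\frac{g(z)}{|z-y|^{n+1}}\right)\dd z\le C_1\alpha\frac{\omega_0}r.
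\end{equation}

\medskip\noindent\emph{The gaps cannot both be small.}
Let $|z-x|\ge2r$, so that $r\le|z-y|\le2|z-x|$. By definition,
\begin{align*}
f(z)+g(z)={}&\big[p(x,t)+q(y,s)\big]-\big[p(z,t)+q(z,s)\big]\\
&+\big[W(z-y,t)+W(x-z,t)-2\omega_0\big].
\end{align*}
The first bracket exceeds $\omega_0$ because $\Phi(x,t,y,s)>0$. The second is nonpositive by \eqref{e:position}. The third is nonnegative because $\omega$ is nondecreasing in $r$. Thus $f(z)+g(z)\ge\omega_0$, and the left hand side of \eqref{e:upper} is at least
\[
\lambda\omega_0\int_{|z-x|\ge2r}\frac{\mathrm dz}{(2|z-x|)^{n+1}}=c_n\lambda\frac{\omega_0}r.
\]
We obtain $c_n\lambda\le C_1\alpha$, which contradicts \eqref{e:alpha}.
\end{proof}

\section{$C^{1,\alpha}$ regularity}\label{s:regularity}

We first recover the H\"older estimate in space and time of \cite[Theorem 6.1]{S11}. It is included for completeness, since the main theorem uses only Lemma \ref{l:two-point}.

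\begin{thm}[H\"older estimate]\label{t:holder}
There is a universal constant $C$ such that, for $v\in\cS$, $x,y\in\R^n$, $0<t\le T$ and $0\le s\le t$,
\[
|v(x,t)-v(y,s)|\le C\,\frac{|x-y|^\alpha+|t-s|^\alpha}{t^\alpha}\,\osc v(\cdot,0).
\]
\end{thm}

\begin{proof}
We may assume $\osc v(\cdot,0)\le1$. By Lemma \ref{l:two-point}, only the case $x=y$, $s<t$ remains. Let $\rho=t-s$ and $\eta=\omega(\rho,s)=(\rho/t)^\alpha$. All terms in \eqref{e:two} have order one, so $\tilde v(z,\tau)=v(y+\rho z,s+\rho\tau)-v(y,s)$ is in $\cS$ on the time interval $[0,1]$. By Lemma \ref{l:two-point} and \eqref{e:growth},
\[
|\tilde v(z,0)|\le\eta\max(1,|z|)^\alpha\le\eta\psi(z,0).
\]
Lemma \ref{l:max} gives $|\tilde v(0,1)|\le\eta\psi(0,1)=(1+C_0)\eta$.
\end{proof}

We come to the main theorem, which is \cite[Theorem 6.2]{S11}.

\begin{thm}[$C^{1,\alpha}$ regularity]\label{t:main}
Let $u$ be a bounded viscosity solution of \eqref{e:isaacs} in $\R^n\times[0,T]$, and let $u(\cdot,0)$ have Lipschitz constant $L$. Then for $t>0$ the function $u$ is $C^{1,\alpha}$ in $x$ and $t$, it solves the equation classically, and $|\grad u|\le L$. For $0<\tau<T$,
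\begin{equation}\label{e:main}
[\grad u]_{C^\alpha(\R^n\times[\tau,T])}+[u_t]_{C^\alpha(\R^n\times[\tau,T])}\le\frac{CL}{\tau^\alpha}.
\end{equation}
The constants $\alpha$ and $C$ are universal.
\end{thm}

\begin{proof}
Let $K=2L/\tau^\alpha$ and $t\in[\tau,T]$. The equation is translation invariant, so $D_hu\in\cS$ by Lemma \ref{l:difference}. Lemmas \ref{l:max} and \ref{l:two-point} give
\begin{equation}\label{e:increments}
|D_hu|\le L|h|,\qquad[D_hu(\cdot,t)]_\alpha\le K|h|.
\end{equation}
Let $e$ be a unit vector. By the Arzel\`a-Ascoli theorem, the quotients $D_{\sigma e}u(\cdot,t)/\sigma$ converge locally uniformly along a sequence $\sigma\to0$. The limit is the distributional derivative $\partial_eu(\cdot,t)$. Hence $u(\cdot,t)\in C^1$, $|\grad u|\le L$ and $[\grad u(\cdot,t)]_\alpha\le K$. By Proposition \ref{p:classical}, $u$ is $C^1$ and $u_t=\I u$ pointwise.

Now we apply Proposition \ref{p:interpolation} twice. For the pair $u(\cdot+h,t)$, $u(\cdot,t)$ we can take $\rho=|h|$, by \eqref{e:increments}. This gives $[u_t(\cdot,t)]_\alpha\le CK$. Integrating in time, we find $[u(\cdot,t)-u(\cdot,s)]_\alpha\le CK|t-s|$ for $s,t\in[\tau,T]$. So for the pair $u(\cdot,t)$, $u(\cdot,s)$ we can take $\rho=|t-s|$, and we get
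\[
|\grad u(x,t)-\grad u(x,s)|+|u_t(x,t)-u_t(x,s)|\le CK|t-s|^\alpha.
\]
Together with the bounds in $x$, this is \eqref{e:main}.
\end{proof}

\begin{remark}
In \cite{S11} the estimate is stated with $\tau=T/2$ and with its left hand side written as $\norm u_{C^{1,\alpha}}$. That has to be read as the seminorm in \eqref{e:main}, as the solution $u=1+c_0t$ shows. The lower order terms are also controlled. Let $N=\norm{u(\cdot,0)}_{L^\infty}$. Lemmas \ref{l:difference} and \ref{l:max} give $|u-c_0t|\le N$. Hence $|\delta u|\le\min(2K|z|^{1+\alpha},4N)$ for $t\ge\tau$, and the equation gives $|u_t-c_0|\le C(N+L+K)$. So the full $C^{1,\alpha}$ norm of $u-c_0t$ in $\R^n\times[\tau,T]$ is at most $C(N+L+L/\tau^\alpha)$.
\end{remark}

\begin{remark}
If $H$ has Lipschitz constant $A$, then \eqref{e:hj} has the form \eqref{e:isaacs} with a constant kernel $a$, because
\[
-H(\xi)=\sup_{\zeta\in\R^n}\ \inf_{|b|\le A}\big(-H(\zeta)+b\cdot(\xi-\zeta)\big).
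\]
If $H$ is only locally Lipschitz, the theorem applies, as in \cite{S11}, to every bounded solution that is Lipschitz in $x$ with some constant $L$, such as the one constructed in \cite{DI}. Indeed, test functions then satisfy $|\grad\varphi|\le L$ at points of contact, so we may compose $H$ with the projection onto $\overline B_L$.
\end{remark}

\section{Non Lipschitz initial data}\label{s:rough}

Lemma \ref{l:two-point} also gives \cite[Theorem 7.1]{S11}, without improving the exponent in successive steps.

\begin{thm}[$C^{1,\alpha}$ regularity for continuous data]
Let $u$ be a bounded viscosity solution of \eqref{e:isaacs} in $\R^n\times[0,T]$. Then $u$ is $C^{1,\alpha}$ in $x$ and $t$ for $t>0$, and the left hand side of \eqref{e:main} is at most $C\tau^{-1-\alpha}\osc u(\cdot,0)$, with $C$ universal.
\end{thm}

\begin{proof}
Let $N=\osc u(\cdot,0)$. By Lemmas \ref{l:difference} and \ref{l:max}, $|D_hu|\le N$ for every $h$. Fix $h\ne0$, let $m(t)=\norm{D_hu(\cdot,t)}_{L^\infty}$, and define $\theta$ by $2(2\theta)^\alpha=1/4$. Lemma \ref{l:two-point}, started at time $t/2$, gives
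\[
|D_hu(x,t)-D_hu(y,t)|\le\frac{m(t/2)}4\qquad\text{if }|x-y|\le\theta t.
\]
We average over the points $y=x+jh$ with $0\le j<k=\lceil\theta t/|h|\rceil$. The values $D_hu(y,t)$ add up to $D_{kh}u(x,t)$, so $m(t)\le N/k+m(t/2)/4$. Therefore the finite number $B=\sup_{0<t\le T}t\,m(t)$ satisfies $B\le N|h|/\theta+B/2$. It follows that $u(\cdot,t)$ has Lipschitz constant at most $2N/(\theta t)$. Now we apply Theorem \ref{t:main} starting at time $\tau/2$.
\end{proof}

\section*{Appendix}

Both arguments below are standard in the theory of viscosity solutions. For the first one, compare \cite{BI,CS}.

\subsection*{Proof of Lemma \ref{l:difference}}

By symmetry, it suffices to show that $v=u-\tilde u$ is a subsolution. Capital letters denote points in space-time. Let $\varphi$ touch $v$ from above at $X_0=(x_0,t_0)$. After adding $|X-X_0|^2$ to $\varphi$, we may assume that $X_0$ is the only maximum point of $v-\varphi$ in a small cylinder $Q=\overline B_r(x_0)\times[t_0-r,t_0]$. Let $(X,Y)$ maximize
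\[
u(X)-\tilde u(Y)-\varphi(X)-\frac{|X-Y|^2}\eps
\]
in $Q\times Q$. As $\eps\to0$ we have $X-Y\to0$, and every limit point maximizes $v-\varphi$. Hence $X,Y\to X_0$.

For small $\eps$, freezing one variable at a time gives a function that touches $u$ from above at $X$ and a function that touches $\tilde u$ from below at $Y$. Their first derivatives at these points differ by those of $\varphi$ at $X$. We subtract the two viscosity inequalities. Since $|b^{ij}|\le A$ and $\frac12a^{ij}\sigma\le F(\sigma)$, we get
\[
\varphi_t(X)\le A|\grad\varphi(X)|+\int_{\R^n}\frac{F\big(\delta u(X;z)-\delta\tilde u(Y;z)\big)}{|z|^{n+1}}\dd z.
\]
For $|z|<r/2$ we can translate $X$ and $Y$ together by $(\pm z,0)$ within $Q$. By maximality,
\[
\delta u(X;z)-\delta\tilde u(Y;z)\le\delta\varphi(X;z)\le C|z|^2.
\]
So the numerator in the integral is at most $C\min(1,|z|^2)$ for all $z$, uniformly in $\eps$. It converges pointwise to $F(\delta v(X_0;z))$. Fatou's lemma gives \eqref{e:sub} at $X_0$. In particular $M^+v(X_0)>-\infty$, so $\delta v(X_0;z)/|z|^{n+1}$ is integrable. \qed

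\subsection*{Proof of Proposition \ref{p:classical}}

In $\R^n\times[\tau,T]$ the gradient $\grad u$ is a uniform limit of incremental quotients, so it is continuous. Since $|\delta u|\le C\min(1,|z|^{1+\alpha})$, dominated convergence shows that $\I u$ is continuous too.

Fix $x_0\in\R^n$, times $\tau\le t_1<t_2\le T$, and a number $\mu>\max_{[t_1,t_2]}\I u(x_0,\cdot)$. Let $(x,t)$ maximize $u(x,t)-\mu t-|x-x_0|^2/\eps$ in $\R^n\times[t_1,t_2]$. Then $x\to x_0$ as $\eps\to0$. If $t>t_1$, then \eqref{e:viscosity} says that $\mu\le\I u(x,t)$, which is false for small $\eps$. So $t=t_1$, and $u(x_0,t_2)-\mu t_2\le u(x,t_1)-\mu t_1$. We let $\eps\to0$, and argue in the same way from below, to obtain
\[
\min_{[t_1,t_2]}\I u(x_0,\cdot)\le\frac{u(x_0,t_2)-u(x_0,t_1)}{t_2-t_1}\le\max_{[t_1,t_2]}\I u(x_0,\cdot).
\]
Thus $u_t$ exists and equals the continuous function $\I u$. \qed

\begin{thebibliography}{99}

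\bibitem{BCI} G. Barles, E. Chasseigne and C. Imbert. H\"older continuity of solutions of second-order non-linear elliptic integro-differential equations. \emph{J. Eur. Math. Soc.} 13 (2011), 1--26.

\bibitem{BI} G. Barles and C. Imbert. Second-order elliptic integro-differential equations: viscosity solutions' theory revisited. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 567--585.

\bibitem{CS} L. Caffarelli and L. Silvestre. Regularity theory for fully nonlinear integro-differential equations. \emph{Comm. Pure Appl. Math.} 62 (2009), 597--638.

\bibitem{CV} L. Caffarelli and A. Vasseur. Drift diffusion equations with fractional diffusion and the quasi-geostrophic equation. \emph{Ann. of Math.} 171 (2010), 1903--1930.

\bibitem{CLD} H. Chang-Lara and G. D\'avila. H\"older estimates for non-local parabolic equations with critical drift. \emph{J. Differential Equations} 260 (2016), 4237--4284.

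\bibitem{CCV} P. Constantin, M. Coti Zelati and V. Vicol. Uniformly attracting limit sets for the critically dissipative SQG equation. arXiv:1506.06375.

\bibitem{CTV} P. Constantin, A. Tarfulea and V. Vicol. Long time dynamics of forced critical SQG. \emph{Comm. Math. Phys.} 335 (2015), 93--141.

\bibitem{DI} J. Droniou and C. Imbert. Fractal first-order partial differential equations. \emph{Arch. Ration. Mech. Anal.} 182 (2006), 299--331.

\bibitem{IL} H. Ishii and P.-L. Lions. Viscosity solutions of fully nonlinear second-order elliptic partial differential equations. \emph{J. Differential Equations} 83 (1990), 26--78.

\bibitem{KSS} M. Kim, L. Schleef and R. W. Schwab. Partial H\"older regularity for fully nonlinear nonlocal parabolic equations with integrable kernels. arXiv:2601.15096.

\bibitem{K} A. Kiselev. Nonlocal maximum principles for active scalars. arXiv:1009.0542.

\bibitem{KN} A. Kiselev and F. Nazarov. A variation on a theme of Caffarelli and Vasseur. arXiv:0908.0923.

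\bibitem{KNV} A. Kiselev, F. Nazarov and A. Volberg. Global well-posedness for the critical 2D dissipative quasi-geostrophic equation. \emph{Invent. Math.} 167 (2007), 445--453.

\bibitem{LW1} D. Luo and J. Wang. Uniform H\"older estimates on semigroups generated by non-local operators of variable order. arXiv:1403.3163.

\bibitem{LW2} D. Luo and J. Wang. Refined basic couplings and Wasserstein-type distances for SDEs with L\'evy noises. arXiv:1604.07206.

\bibitem{SS} R. W. Schwab and L. Silvestre. Regularity for parabolic integro-differential equations with very irregular kernels. \emph{Anal. PDE} 9 (2016), 727--772.

\bibitem{S06} L. Silvestre. H\"older estimates for solutions of integro-differential equations like the fractional Laplace. \emph{Indiana Univ. Math. J.} 55 (2006), 1155--1174.

\bibitem{S11} L. Silvestre. On the differentiability of the solution to the Hamilton-Jacobi equation with critical fractional diffusion. \emph{Adv. Math.} 226 (2011), 2020--2039. Theorem numbers refer to the arXiv version.

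\bibitem{S14} L. Silvestre. Regularity estimates for parabolic integro-differential equations and applications. In \emph{Proceedings of the International Congress of Mathematicians, Seoul 2014}, Vol. III.

\end{thebibliography}

\end{document}
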